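\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfu}{\mathsf{u}}
\newcommand{\sfv}{\mathsf{v}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfs}{\mathsf{s}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sign}{Sign}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
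\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Elastic contact with arbitrarily large friction]{Inertial Balanced Viscosity solutions to elastic contact problems with arbitrarily large friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limit of vanishing inertia and viscosity is studied for a Kelvin--Voigt body in frictional contact with a compliant obstacle. The friction bound depends on the state and vanishes where the body detaches, so the dissipation is not coercive. It is proved that the squared distance between two states of a dynamic solution is nevertheless controlled by the energy dissipated between them and by the variation of the load. This holds for every friction coefficient, in every dimension, on Lipschitz domains and for anisotropic heterogeneous materials. Consequently, a subsequence of the dynamic solutions converges strongly, at all times, to a quasistatic evolution which satisfies the equilibrium equations, Coulomb's law and an energy balance. Its jumps consist of sliding arcs and heteroclinic orbits of the dynamics with frozen load. In particular, the quasistatic elastic contact problem with normal compliance has a global solution with no smallness condition on the friction or on the loads. The main tool is a boundary maximal inequality for elliptic systems with measurable coefficients.
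\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A mechanical system with dry friction, loaded at a small speed $\eps$, obeys in the time scale of the load an inclusion of the form
\begin{equation}\label{dyn}
\eps^2\M\ddot u^\eps+\eps\V\dot u^\eps+\partial_v\RR(u^\eps,\dot u^\eps)+D\EE(t,u^\eps)\ni0,\qquad u^\eps(0)=u_0^\eps,\quad\dot u^\eps(0)=u_1^\eps.
\end{equation}
Here $\M$ is the mass, $\V$ the viscosity and $\EE$ the potential energy, while the dissipation $\RR(u,v)$ is convex and positively one-homogeneous in $v$. Quasistatic modelling replaces \eqref{dyn} by the rate-independent system
\begin{equation}\label{qs}
\partial_v\RR(u,\dot u)+D\EE(t,u)\ni0,\qquad u(0)=u_0.
\end{equation}
Solutions of \eqref{qs} may be forced to jump. The limit $\eps\to0$ therefore has two purposes: to justify \eqref{qs}, and to tell which jumps are physical.

For $\M=0$ this program led to the parametrized and Balanced Viscosity solutions of \cite{EM,MRS09,MRS12,MRS16}. Inertia was included by Gidoni and Riva \cite{GR} for convex energies. Riva, Scilla and Solombrino then treated nonconvex energies and introduced \emph{Inertial Balanced Viscosity} (IBV) solutions, first in finite dimension \cite{RSS} and later in infinite dimension \cite{RSS2}. In \cite{RSS,RSS2} the dissipation does not depend on the state, and it is coercive:
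\begin{equation}\label{coerc}
\RR(u,v)\ge c\|v\|_Z
\end{equation}
for some norm. The energy balance then bounds the total variation of $u^\eps$, and compactness follows from Helly's theorem.

Friction between solids violates \eqref{coerc}. By Coulomb's law the friction bound is proportional to the contact pressure, so it vanishes wherever contact is lost. We consider the standard model of this situation, due to Oden and Martins \cite{OM,MO}. A viscoelastic body $\Omega\subset\R^d$ is clamped on part of its boundary and may touch a compliant obstacle along another part $\Gamma$:
\begin{equation}\label{pde}
\begin{cases}
\eps^2\varrho\,\ddot u-\operatorname{div}\sigma=f(t),\qquad\sigma=\mathbb Ce(u)+\eps\,\mathbb De(\dot u)&\text{in }\Omega,\\
-\sigma_N=p(u_N),\qquad-\sigma_T\in\mathcal F\,p(u_N)\Sign(\dot u_T)&\text{on }\Gamma.
\end{cases}
\end{equation}
The subscripts denote normal and tangential parts, $p$ is the \emph{normal compliance} function, and $\mathcal F$ is the friction coefficient. Thus $\RR(u,v)=\int_\Gamma\mathcal Fp(u_N)|v_T|$.

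Problem \eqref{pde} is well posed for every $\mathcal F$ \cite{MO}. For the quasistatic problem, $\eps=0$, existence was proved by Klarbring, Mikeli\'c and Shillor \cite{KMS} and by Andersson \cite{A91,A95} under smallness conditions on the loads or on the friction; see also the surveys \cite{AK,SST}. For a rigid obstacle, existence is known for small friction \cite{A00}, and a single time step can be solved for large friction in two dimensions \cite{BI}. Some restriction is to be expected as long as one looks for continuous solutions, since Klarbring \cite{K} showed that they can fail to exist already with two degrees of freedom. For that system Martins, Monteiro Marques, Gastaldi and Sim\~oes \cite{MMG,MSGM} constructed solutions with jumps by a singular perturbation. To our knowledge, for an elastic continuum with large friction and large loads neither the existence of a quasistatic evolution nor the compactness of the slow-loading family has been established. The compactness arguments developed for $\RR=0$ \cite{AR,ScS,ARS} rest on smallness properties of the set of critical points, whereas frictional equilibria form infinite-dimensional continua.

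In this paper we remove the smallness conditions. Our first result, Theorem~\ref{thm:est}, replaces \eqref{coerc}. For every friction coefficient, and uniformly in $\eps$,
\begin{equation}\label{introest}
\|u^\eps(t_2)-u^\eps(t_1)\|_{H^1}^2\le C\int_{t_1}^{t_2}\Big(\eps\scal{\V\dot u^\eps}{\dot u^\eps}+\RR(u^\eps,\dot u^\eps)+\|\dot\ell\|_*\Big)\d t,
\end{equation}
where $\ell$ is the load. Hence the dynamic solutions have uniformly bounded \emph{quadratic} variation in the energy norm. Our second result, Theorem~\ref{thm:main}, shows that a subsequence converges strongly at every time to a function $u$ which satisfies
\begin{equation*}
\begin{cases}
{\rm(LS)}\quad -D\EE(t,u^\pm(t))\in\partial_v\RR(u^\pm(t),0),\\[1mm]
\displaystyle{\rm(EB)}\quad\EE(t_2,u^+(t_2))+\int_\Gamma\int_{[t_1,t_2]\setminus J_u}\mathcal Fp(u_N)\,|\mathrm du_T|+\sum_{t\in J_u\cap[t_1,t_2]}c_t\\
\displaystyle\hspace{5cm}=\EE(t_1,u^-(t_1))+\int_{t_1}^{t_2}\partial_t\EE(t,u(t))\d t.
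\end{cases}
\end{equation*}
The number $c_t$ is the energy dissipated along a path from $u^-(t)$ to $u^+(t)$, made of sliding through equilibria and of heteroclinic orbits of the dynamics with frozen load. Coulomb's law holds in incremental form at every continuity time, and in the classical sense wherever $u$ is absolutely continuous.

Let us explain why \eqref{introest} holds. Suppose that the body starts from an equilibrium and moves by an amount $E$ in $H^1$, with negligible dissipation and constant load. Points which stay under pressure cannot slip. By convexity, the motion must be paid for by the work of the initial friction forces at the points which detach. The initial pressure at such a point $x$ is bounded by a multiple of the largest displacement $\delta(x)$ that the point undergoes. If $\delta$ is of order $E$, this work is at most of order $E^2$, and a pigeonhole argument over the levels of the pressure produces a scale at which the constant is too small for the motion to occur.

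The difficulty is that $\delta$ is a maximum in time taken \emph{pointwise in space}. A small zone of detachment might sweep through $\Gamma$ and let each point slip in turn, while the energy norm stays small. For the elasticity system with measurable coefficients there is no maximum principle or pointwise Green function bound to exclude this. We prove instead that all solutions with bounded energy and pointwise dominated tractions are dominated on $\Gamma$ by a single function. The bound is uniform with respect to an arbitrary nonnegative Robin coefficient, which serves to represent the points that stick (Proposition~\ref{prop:max}).

Some ingredients have earlier sources. Iterating the Caccioppoli inequality to approximate local solutions by finite-dimensional spaces is an idea used by Bebendorf and Hackbusch \cite{BH}; see also \cite{BL}. Resolving jumps by a reparametrization goes back to \cite{MSGM,EM}, and \cite{RSV} resolves them in a second, fast time. Heteroclinic orbits of a second order equation describe the jumps in \cite{Ago,ScS}.

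\subsection{Plan of the paper}
Section~\ref{sec:setting} contains the assumptions and the basic facts on the dynamic problem. In Section~\ref{sec:results} we define the solutions and state the results. The maximal inequality is proved in Section~\ref{sec:max} and the estimate \eqref{introest} in Section~\ref{sec:osc}. Section~\ref{sec:limit} is devoted to the limit $\eps\to0$.

\section{Notation and setting}\label{sec:setting}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain with outer normal $\nu$. Let $\Gamma_D$ and $\Gamma$ be disjoint measurable subsets of $\partial\Omega$, with $|\Gamma_D|>0$, where $|Z|$ denotes the surface measure of $Z\subset\partial\Omega$. We set
\[
U:=\{v\in H^1(\Omega;\R^d)\mid v=0\text{ on }\Gamma_D\},\qquad H:=L^2(\Omega;\R^d).
\]
On $\partial\Omega$ we write $v_N:=v\cdot\nu$ and $v_T:=v-v_N\nu$. The norm of $L^r(\Gamma)$ is denoted by $\|\cdot\|_r$.

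\subsection{Main assumptions}
We fix $q>2$ with $(d-2)q<2(d-1)$, and denote its conjugate exponent by $q'$. The following assumptions are in force throughout.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} The density $\varrho$ and the symmetric tensors $\mathbb C$, $\mathbb D$, acting on symmetric matrices, are measurable, bounded and uniformly positive definite in $\Omega$.
\item\label{H2} The functions $p\colon\Gamma\times\R\to\R$ and $g\colon\Gamma\times\R^d\to[0,+\infty)$ are measurable in $x$. Moreover $p(\cdot,0)$ and $g(\cdot,0)$ are bounded, $p(x,\cdot)$ is nondecreasing, and
\[
|p(x,y_N)-p(x,y'_N)|+|g(x,y)-g(x,y')|\le L(1+|y|+|y'|)^{q-2}|y-y'|.
\]
\item\label{H3} The load $\ell\colon[0,+\infty)\to U^*$ is absolutely continuous, with $\dot\ell\in L^1(0,+\infty;U^*)$.
\end{enumerate}
A load given on $[0,T]$ is extended as a constant. We stress that $L$ is arbitrary, and that $g$ may vanish on any set.

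\begin{rmk}
Coulomb's law is the case $g=\mathcal Fp$. Assumption \ref{H2} covers the laws of \cite{OM},
\[
p=c_N(y_N-\gamma(x))_+^{m_N},\qquad g=c_T(y_N-\gamma(x))_+^{m_T},
\]
with a gap $\gamma\ge0$ and any $c_N,c_T\ge0$. The admissible exponents are $1\le m_N,m_T<3$ if $d=3$, and all $m_N,m_T\ge1$ if $d=2$. Friction coefficients depending on the slip $u_T$ are also allowed.
\end{rmk}

We endow $H$ with the norm $|v|_H^2:=\int_\Omega\varrho|v|^2$, and let $\M\colon H\to U^*$ be the corresponding compact embedding. We define $\A,\V\colon U\to U^*$ by
\[
\scal{\A v}{\phi}:=\int_\Omega\mathbb Ce(v):e(\phi),\qquad\scal{\V v}{\phi}:=\int_\Omega\mathbb De(v):e(\phi).
\]
Both are coercive by Korn's inequality. On $U$ we use the norm $\|v\|^2:=\scal{\A v}{v}$, with dual norm $\|\cdot\|_*$. The trace is compact from $U$ to $L^q(\Gamma)$ and bounded into $L^{\bar q}(\Gamma)$ for some $\bar q>q$. With $\alpha:=1/q-1/\bar q$, H\"older's inequality gives
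\begin{equation}\label{trace}
\|v\|_{L^q(Z)}\le C|Z|^\alpha\|v\|\qquad\text{for }v\in U\text{ and measurable }Z\subset\Gamma.
\end{equation}
We regard $L^{q'}(\Gamma;\R^d)$ as acting on $U$ through the trace, and abbreviate $p(u):=p(\cdot,u_N(\cdot))$ and $g(u):=g(\cdot,u(\cdot))$. The energy and the dissipation are
\[
\EE(t,u):=\frac12\|u\|^2+\int_\Gamma\int_0^{u_N}p(x,r)\d r-\scal{\ell(t)}{u},\qquad\RR(u,v):=\int_\Gamma g(u)|v_T|.
\]
The maps $p,g\colon U\to L^{q'}(\Gamma)$ are Lipschitz on bounded sets. We have $D\EE(t,u)=\A u+p(u)\nu-\ell(t)$ and, since $p$ is monotone,
\begin{equation}\label{convex}
\EE(t,u+w)\ge\EE(t,u)+\scal{D\EE(t,u)}{w}+\tfrac12\|w\|^2.
\end{equation}
The set of admissible friction forces is
\[
K(u):=\partial_v\RR(u,0)=\{\zeta\in L^{q'}(\Gamma;\R^d)\mid\zeta_N=0,\ |\zeta|\le g(u)\}.
\]
The set $\partial_v\RR(u,v)$ consists of those $\zeta\in K(u)$ for which $\zeta\cdot v_T=g(u)|v_T|$ a.e. We call $u$ an \emph{equilibrium at time $t$} if $-D\EE(t,u)\in K(u)$. This means that $\scal{D\EE(t,u)}{\phi}+\RR(u,\phi)\ge0$ for all $\phi\in U$, so it is a closed condition on $(t,u)$.

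\subsection{The dynamic problem}
The next result is due to Martins and Oden \cite{MO} for power laws. We recall the argument in our setting.

\begin{prop}\label{prop:dyn}
For $\eps>0$ and $(u_0^\eps,u_1^\eps)\in U\times H$, problem \eqref{dyn} has a unique solution on $[0,+\infty)$ with $u^\eps\in H^1_{\rm loc}(U)$, $\dot u^\eps\in C(H)$ and $\M\ddot u^\eps\in L^2_{\rm loc}(U^*)$. Set
\[
\mu^\eps(I):=\int_I\big(\eps\scal{\V\dot u^\eps}{\dot u^\eps}+\RR(u^\eps,\dot u^\eps)\big)\d t.
\]
Then, for $t_1\le t_2$,
\begin{equation}\label{enid}
\Big[\tfrac12|\eps\dot u^\eps(t)|_H^2+\EE(t,u^\eps(t))\Big]_{t_1}^{t_2}+\mu^\eps([t_1,t_2])=-\int_{t_1}^{t_2}\scal{\dot\ell}{u^\eps}\d t.
\end{equation}
If $\eps=1$, the difference $w$ of two solutions with loads $\ell_1,\ell_2$ satisfies
\begin{equation}\label{stab}
\max_{[0,T]}\big(\|w\|^2+|\dot w|_H^2\big)+\int_0^T\|\dot w\|^2\le C\Big(\|w(0)\|^2+|\dot w(0)|_H^2+\int_0^T\|\ell_1-\ell_2\|_*^2\Big),
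\end{equation}
where $C$ depends on $T$ and on a bound for the two solutions in $U$.
\end{prop}

\begin{proof}
If $\zeta_i\in\partial_v\RR(u_i,v_i)$ and $u_1,u_2$ lie in a bounded set, then
\[
\scal{\zeta_1-\zeta_2}{v_1-v_2}\ge-\int_\Gamma|g(u_1)-g(u_2)|\,|v_1-v_2|\ge-C\|u_1-u_2\|\,\|v_1-v_2\|.
\]
Testing the difference of the equations with $\dot w$, and using the coercivity of $\V$ and Gronwall's lemma, we obtain \eqref{stab}.

Now prescribe the argument $u$ of $D\EE$ and of $\RR(u,\cdot)$. Then \eqref{dyn} becomes a monotone and coercive parabolic inclusion for the velocity, which has a unique solution. By the same estimate, integrating this velocity defines a contraction in $C([0,T];U)$ for short times. Testing the equation with $\dot u^\eps$ gives \eqref{enid}, which bounds the solution and makes it global.
\end{proof}

The measure appearing on the right-hand side of \eqref{introest} will be denoted by
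\[
\omega^\eps(I):=\mu^\eps(I)+\int_I\|\dot\ell\|_*\d t.
\]
If $\|u_0^\eps\|+|\eps u_1^\eps|_H\le C_0$, then \eqref{enid} and \ref{H3} yield
\begin{equation}\label{apriori}
\sup_{t\ge0}\big(\|u^\eps(t)\|+|\eps\dot u^\eps(t)|_H\big)+\omega^\eps([0,+\infty))\le C.
\end{equation}
The constants $C,c>0$ below never depend on $\eps$. They depend on the initial data and on the load only through $C_0$, $\|\ell(0)\|_*$ and $\int_0^\infty\|\dot\ell\|_*$.

\subsection{Frictional dissipation of a continuous curve}\label{sub:diss}
Let $\sfu\in C([0,+\infty);U)$ have trace in $L^q(\Gamma;C([0,S];\R^d))$ for every $S$. For a.e.\ $x\in\Gamma$ the set $O_x:=\{s\mid g(x,\sfu(s,x))>0\}$ is then relatively open. We say that $\sfu$ has \emph{finite frictional dissipation} if, for a.e.\ $x$, the function $\sfu_T(\cdot,x)$ has locally bounded variation in $O_x$, and the measure
\[
\DD(\sfu;B):=\int_\Gamma\int_{B\cap O_x}g(x,\sfu(s,x))\,|\mathrm d\sfu_T(\cdot,x)|(s)
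\]
is finite on bounded Borel sets $B$. No variation bound is required on $\sfu_T(\cdot,x)$ while the point is detached.

If $I_i=[s_{i-1},s_i]$ are the intervals of the $n$-th dyadic partition of a compact interval $I$, the lower sums
\begin{equation}\label{lowersum}
\int_\Gamma\sum_i\Big(\min_{s\in I_i}g(\sfu(s))\Big)\,|\sfu_T(s_i)-\sfu_T(s_{i-1})|
\end{equation}
increase with $n$. By monotone convergence, $\sfu$ has finite frictional dissipation exactly when these sums are bounded for each $I$, and then they converge to $\DD(\sfu;I)$.

\section{Parametrized Inertial Balanced Viscosity solutions}\label{sec:results}

In this section we introduce the notion of solution and state the results. The proofs are given in the following sections. We start with the fast motions which occur during a jump.

\begin{defi}
An \emph{inertial transition at time $t$} is a nonconstant solution $v\colon\R\to U$ of
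\begin{equation}\label{frozen}
\M v''+\V v'+\partial_v\RR(v,v')+D\EE(t,v)\ni0
\end{equation}
such that, at $-\infty$ and at $+\infty$, $v$ has a limit in $U$ and $v'$ tends to $0$ in $H$. Its \emph{cost} is
\[
c(v):=\int_\R\big(\scal{\V v'}{v'}+\RR(v,v')\big)\d\theta.
\]
\end{defi}

\begin{defi}\label{def:sol}
Let $\sft\colon[0,+\infty)\to[0,+\infty)$ be nondecreasing, Lipschitz and onto, and let $\sfu$ have finite frictional dissipation. The pair $(\sft,\sfu)$ is a \emph{parametrized Inertial Balanced Viscosity solution} of \eqref{qs} if $\sfu(0)=u_0$ and there is an open set $G\subset(0,+\infty)$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $s\notin G$, the state $\sfu(s)$ is an equilibrium at time $\sft(s)$.
\item On each component $I=(s_-,s_+)$ of $G$ the function $\sft$ is constant. There is an inertial transition at that time of the form $v_I=\sfu\circ S$, where $S$ is continuous and nondecreasing and $S(\pm\infty)=s_\pm$.
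\item For all $s_1\le s_2$ outside $G$,
\begin{equation}\label{EBpar}
\Big[\EE(\sft(s),\sfu(s))\Big]_{s_1}^{s_2}+\DD(\sfu;[s_1,s_2]\setminus G)+\sum_{I\subset[s_1,s_2]}c(v_I)=-\int_{s_1}^{s_2}\scal{(\ell\circ\sft)'}{\sfu}\d s,
\end{equation}
where the sum runs over the components of $G$.
\end{enumerate}
\end{defi}

The energy dissipated by such a solution at the instant $t$ is
\[
c_t:=\DD(\sfu;\sft^{-1}(t)\setminus G)+\sum_{I\subset\sft^{-1}(t)}c(v_I).
\]
It plays the role of the inertial jump cost of \cite{RSS}.

Our first theorem is the uniform estimate for the dynamic problem.

\begin{thm}\label{thm:est}
Assume \ref{H1}--\ref{H3} and $\|u_0^\eps\|+|\eps u_1^\eps|_H\le C_0$. There is a constant $C$, independent of $\eps>0$, such that for all $0\le t_1\le t_2$
\begin{equation}\label{mainest}
\|u^\eps(t_2)-u^\eps(t_1)\|^2+\Big\|\max_{t\in[t_1,t_2]}|u^\eps(t)-u^\eps(t_1)|\Big\|_{L^q(\Gamma)}^2\le C\,\omega^\eps([t_1,t_2]).
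\end{equation}
\end{thm}

The second one describes the slow-loading limit.

\begin{thm}\label{thm:main}
Assume \ref{H1}--\ref{H3}, and let $u_0$ be an equilibrium at time $0$. Let $\eps_j\to0$, $u_0^{\eps_j}\to u_0$ in $U$ and $\eps_ju_1^{\eps_j}\to0$ in $H$. Then there are a subsequence, a parametrized IBV solution $(\sft,\sfu)$ and a function $u$, with $u(t)\in\sfu(\sft^{-1}(t))$ for all $t$, such that the following assertions hold.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $u^{\eps_j}(t)\to u(t)$ strongly in $U$ for every $t\ge0$, and $\sum_i\|u(t_i)-u(t_{i-1})\|^2\le C$ for every increasing sequence of times. The one-sided limits $u^\pm(t)$ exist in $U$, with $u^-(0):=u_0$. The jump set $J_u$ is at most countable, and $\eps_j\dot u^{\eps_j}(t)\to0$ in $H$ for $t\notin J_u$.
\item The states $u^\pm(t)$ are equilibria at time $t$, and for all $t_1\le t_2$
\begin{multline}\label{EB}
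\EE(t_2,u^+(t_2))+\int_\Gamma\int_{[t_1,t_2]\setminus J_u}g(u)\,|\mathrm du_T|+\sum_{t\in J_u\cap[t_1,t_2]}c_t\\
=\EE(t_1,u^-(t_1))-\int_{t_1}^{t_2}\scal{\dot\ell}{u}\d t,
\end{multline}
the inner integral being taken where $g(u)>0$. Moreover $c_t\ge c\|u^+(t)-u^-(t)\|^2$.
\item The curve $\sfu$ is $\frac12$-H\"older continuous in $U$, and Coulomb's law holds at every $s\notin G$ in the following form. With $\zeta:=-D\EE(\sft(s),\sfu(s))\in K(\sfu(s))$ and $w^h:=\sfu(s+h)-\sfu(s)$,
\begin{equation}\label{coulomb}
\int_\Gamma\zeta\cdot w^h_T=\int_\Gamma g(\sfu(s))\,|w^h_T|+o(h)=\DD(\sfu;[s,s+h])+o(h)\quad\text{as }h\searrow0.
\end{equation}
\item On every interval where $u$ is absolutely continuous with values in $U$, it solves \eqref{qs} almost everywhere.
\end{enumerate}
\end{thm}

Equilibria at time $0$ always exist, for instance the minimizer of $\EE(0,\cdot)$. Theorem~\ref{thm:main} is thus a global existence result for the quasistatic problem, for arbitrary friction and loads. The estimate also settles the long-time behaviour for fixed $\eps$, although the equilibria are not isolated and the evolution is not monotone.

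\begin{cor}\label{cor:long}
Under \ref{H1}--\ref{H3}, every solution of \eqref{dyn} converges in $U$, as $t\to+\infty$, to an equilibrium for the load $\ell(+\infty)$, and its velocity tends to $0$ in $H$.
\end{cor}

\begin{rmk}
The constant in \eqref{mainest} depends on $L$, so the results do not extend to a rigid obstacle by penalization. We do not claim that the limit is unique, and we do not know whether it always has bounded variation.
\end{rmk}

\section{A boundary maximal inequality}\label{sec:max}

This section concerns the static linear problem only. Given a measurable function $k\colon\Gamma\to[0,+\infty)$, we set
\[
a_k(v,\phi):=\scal{\A v}{\phi}+\int_\Gamma k\,v_T\cdot\phi_T,\qquad\|v\|_{(k)}^2:=a_k(v,v)\ge\|v\|^2.
\]
Let $U_k$ be the Hilbert space of those $v\in U$ for which $\|v\|_{(k)}$ is finite. For an open ball $B$, let $U_k(B)$ be the closed subspace of the functions which vanish a.e.\ in $\Omega\setminus B$, and let $2B$ be the concentric ball of double radius. We put $\kappa:=(d-1)\alpha/2$. \emph{All constants in this section are independent of $k$.}

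\begin{lemma}\label{lem:local}
Let $B$ be a ball of radius $r\le1$ centered on $\partial\Omega$. There is a function $N_B\ge0$, with $\|N_B\|_q\le Cr^\kappa$, such that
\[
|z|\le N_B\,\|z\|_{(k)}\quad\text{a.e.\ on }\Gamma\cap B
\]
for every $z\in U_k$ which is $a_k$-orthogonal to $U_k(2B)$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the orthogonal complement of $U_k(2B)$. If $z\in\mathcal N$ and $\eta$ is a Lipschitz function supported in $2B$, then
\[
a_k(\eta z,\eta z)=a_k(z,\eta^2z)+\int_\Omega\mathbb C(\nabla\eta\odot z):(\nabla\eta\odot z),
\]
where $\odot$ is the symmetrized tensor product. The first term on the right vanishes.

Set $\eta_0:=1$. Choose cut-off functions $\eta_1,\dots,\eta_{d+1}$ supported in $2B$, with $|\nabla\eta_i|\le C/r$, such that $\eta_i=1$ on the support of $\eta_{i+1}$ and $\eta_{d+1}=1$ on $B$. We obtain the Caccioppoli inequalities
\begin{equation}\label{cacc}
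\|\eta_{i+1}z\|_{(k)}\le Cr^{-1}\|\eta_iz\|_{L^2(\Omega\cap2B)},\qquad i=0,\dots,d.
\end{equation}
Consider the operator $\mathcal T\colon\mathcal N\to U_k(2B)$ given by $\mathcal Tz:=\eta_{d+1}z$. The Sobolev and H\"older inequalities give $\|z\|_{L^2(\Omega\cap2B)}\le Cr^{1-\kappa}\|z\|$, the loss $r^{-\kappa}$ being needed only if $d=2$. Hence $\|\mathcal T\|\le Cr^{-\kappa}$.

Fix a bounded linear extension operator from $H^1(\Omega)$ to $H^1(\R^d)$, and divide the cube circumscribed about $2B$ into $n^d$ equal cubes. Require the extensions of $\eta_0z,\dots,\eta_dz$ to have zero mean on each of them. This defines a closed subspace of $\mathcal N$ of codimension at most $d(d+1)n^d$. On this subspace, Poincar\'e's inequality on the cubes and \eqref{cacc} give $\|\eta_{i+1}z\|_{(k)}\le Cn^{-1}\|\eta_iz\|$ for each $i$. Therefore
\[
\|\mathcal Tz\|_{(k)}\le Cn^{-d-1}\|z\|_{(k)}.
\]
It follows that $\mathcal T$ is compact, and that its singular values satisfy
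\[
\sum_m\sigma_m\le C\|\mathcal T\|+C\sum_{n\ge1}n^{d-1}n^{-d-1}\le Cr^{-\kappa}.
\]
Write $\mathcal Tz=\sum_m\sigma_m\,a_k(z,e_m)f_m$, with unit vectors $e_m\in\mathcal N$ and $f_m\in U_k(2B)$. The trace of $f_m$ is supported in a set of measure at most $Cr^{d-1}$, so $\|f_m\|_q\le Cr^{2\kappa}$ by \eqref{trace}. Since $z=\mathcal Tz$ on $\Gamma\cap B$, the function $N_B:=\sum_m\sigma_m|f_m|$ has the required properties.
\end{proof}

We now allow boundary forces, by applying the lemma at all dyadic scales.

\begin{prop}\label{prop:max}
Let $h\in L^{q'}(\Gamma)$ and $h_1\in L^2(\Gamma)$ be nonnegative, and let $E\ge0$ and $0<\rho\le\frac12$. There is a function $W$ with
\begin{equation}\label{maxineq}
\|W\|_q\le C_\rho E+C\rho^\kappa\big(\|h\|_{q'}+\|h_1\|_2\big),
\end{equation}
where $C$ does not depend on $\rho$, such that $|w|\le W$ a.e.\ on $\Gamma$ for every $w\in U_k$ satisfying
\begin{equation}\label{maxhyp}
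\|w\|_{(k)}\le E,\qquad|a_k(w,\phi)|\le\int_\Gamma\big(h|\phi|+h_1\sqrt k\,|\phi_T|\big)\quad\text{for all }\phi\in U_k.
\end{equation}
\end{prop}

\begin{proof}
For $j\ge0$ let $\rho_j:=2^{-j}\rho$. Let $\mathcal B_j$ be the family of balls of radius $2\rho_j$ centered at the points of a maximal $\rho_j$-separated subset of $\partial\Omega$. These balls cover $\partial\Omega$, and their closed doubles have bounded overlap. To each $B\in\mathcal B_j$, $j\ge1$, assign a parent $B'\in\mathcal B_{j-1}$ whose center lies within $\rho_{j-1}$ of the center of $B$. Then $B\subset B'$ and $2B\subset2B'$, and each ball has a bounded number of children.

Let $w$ satisfy \eqref{maxhyp}, and let $w_B$ be its $a_k$-orthogonal projection onto $U_k(2B)$. Taking $\phi=w_B$ we find
\[
\|w_B\|_{(k)}\le m_B:=C\|h\|_{L^{q'}(\Gamma\cap\overline{2B})}+\|h_1\|_{L^2(\Gamma\cap\overline{2B})}.
\]
The numbers $m_B$ do not depend on $w$. Since $q\ge2\ge q'$, the bounded overlap gives
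\begin{equation}\label{mB}
\Big(\sum_{B\in\mathcal B_j}m_B^q\Big)^{1/q}\le C\big(\|h\|_{q'}+\|h_1\|_2\big)\qquad\text{for every }j.
\end{equation}
Define
\[
W:=E\max_{B\in\mathcal B_0}N_B+\sum_{j\ge1}\ \max_{B\in\mathcal B_j}\,m_{B'}N_B.
\]
We bound each maximum by the corresponding $\ell^q$-sum. By Lemma~\ref{lem:local} and \eqref{mB}, the $j$-th term of the series has $L^q$-norm at most $C\rho_j^\kappa(\|h\|_{q'}+\|h_1\|_2)$. This proves \eqref{maxineq}.

Given $J\ge1$, every point of $\Gamma$ lies in a chain $B_J\subset\dots\subset B_0$ of successive parents, and
\[
w=(w-w_{B_0})+\sum_{j=1}^J(w_{B_{j-1}}-w_{B_j})+w_{B_J}.
\]
The first term is orthogonal to $U_k(2B_0)$ and has norm at most $E$. The subspaces are nested, so $w_{B_j}$ is also the projection of $w_{B_{j-1}}$ onto $U_k(2B_j)$. Hence $w_{B_{j-1}}-w_{B_j}$ is orthogonal to $U_k(2B_j)$ and has norm at most $m_{B_{j-1}}$. Lemma~\ref{lem:local} now gives
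\[
|w|\le W+\max_{B\in\mathcal B_J}|w_B|\quad\text{a.e.\ on }\Gamma.
\]
By \eqref{trace} and \eqref{mB}, the last term is $O(\rho_J^{2\kappa})$ in $L^q(\Gamma)$. We conclude by letting $J\to\infty$.
\end{proof}

\section{The oscillation estimate}\label{sec:osc}

Here we prove Theorem~\ref{thm:est}. The change of time $t\mapsto t/\eps$ preserves the statement and the total variation of the load. We may therefore take $\eps=1$, and we drop it from the notation. The equation reads
\begin{equation}\label{eq1}
\M\ddot u+\V\dot u+\A u+F=\ell,\qquad F:=p(u)\nu+\zeta,\quad\zeta\in\partial_v\RR(u,\dot u).
\end{equation}
For a.e.\ $x\in\Gamma$ the function $u(\cdot,x)$ is locally absolutely continuous.

To an interval $I=[t_1,t_2]$ we associate the number $E:=\max_{t\in I}\|u(t)-u(t_1)\|$ and the following functions on $\Gamma$:
\[
\delta:=\max_{t\in I}|u(t)-u(t_1)|,\qquad\bar g:=g(u(t_1)),\qquad\Lambda:=L(1+2|u(t_1)|+2\delta)^{q-2}.
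\]
By \ref{H2}, during $I$ the functions $p(u)$ and $g(u)$ differ from their initial values by at most $\Lambda\delta$. By H\"older's inequality and \eqref{apriori},
\begin{equation}\label{holder}
\|\Lambda\delta\|_{q'}\le C(1+\|\delta\|_q)^{q-2}\|\delta\|_q.
\end{equation}
On the set $\Sigma:=\{\bar g>2\Lambda\delta\}$ we have $\frac12\bar g\le g(u)\le\frac32\bar g$ throughout $I$. Slipping on $\Sigma$ is therefore controlled by the dissipation:
\begin{equation}\label{slip}
\int_\Sigma\bar g\int_I|\dot u_T|\d t\le2\,\omega(I).
\end{equation}

On an interval $J$ of length at most $2$, the viscous dissipation gives
\begin{equation}\label{short}
\int_J\|\dot u\|\d t+\Big\|\int_J|\dot u|\d t\Big\|_q\le C\,\omega(J)^{1/2}.
\end{equation}
If the length of $J$ is between $1$ and $2$, we can also average the equation. Let $\varphi$ be a translate, supported in $J$, of a fixed smooth probability density on $(0,1)$. Denote the averages against $\varphi$ by $u_J$, $F_J$ and $\ell_J$. Integrating the inertial term by parts, we obtain
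\begin{equation}\label{avg}
\A u_J+F_J=\ell_J+r_J,\qquad r_J:=\int_J(\dot\varphi\,\M\dot u-\varphi\,\V\dot u)\d t,\qquad\|r_J\|_*\le C\,\omega(J)^{1/2}.
\end{equation}

\subsection{Pointwise oscillations on the contact boundary}

\begin{prop}\label{prop:delta}
There is $c_0\in(0,1)$ such that, whenever $E+\omega(I)^{1/2}\le c_0$,
\[
\|\delta\|_q+\|\Lambda\delta\|_{q'}\le C\big(E+\omega(I)^{1/2}\big).
\]
\end{prop}

\begin{proof}
Write $\omega:=\omega(I)$, and assume $0<\omega\le1$, the case $\omega=0$ being trivial. We claim that
\begin{equation}\label{claim}
\|\delta\|_q\le C_\rho(E+\omega^{1/2})+C\rho^\kappa\|\Lambda\delta\|_{q'}\qquad\text{for }0<\rho\le\tfrac12.
\end{equation}
If $I$ has length at most $2$, this follows from \eqref{short}. Otherwise we divide $I$ into consecutive intervals $J_0,\dots,J_n$, with lengths between $1$ and $2$, and set $w_i:=u_{J_i}-u_{J_0}$. Then
\begin{equation}\label{reduce}
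\delta\le\max_i|w_i|+2\max_i\int_{J_i}|\dot u|\d t.
\end{equation}
The last term has $L^q$-norm at most $C(\sum_i\omega(J_i)^{q/2})^{1/q}\le C\omega^{1/2}$, whatever $n$ is.

To estimate $\max_i|w_i|$, we represent the friction on $\Sigma$ by a Robin coefficient. Let $\beta:=\lambda+\int_I|\dot u_T|\d t$, where the constant $\lambda>0$ is so small that $\lambda\int_\Gamma\bar g\le\omega$. Set
\[
k:=\frac{\bar g}{\beta}\,\mathbf 1_\Sigma,\qquad h:=8\Lambda\delta,\qquad h_1:=4\sqrt{\bar g\beta}\;\mathbf 1_\Sigma.
\]
Since $|(w_i)_T|\le\beta$, inequality \eqref{slip} gives
\[
\|h_1\|_2^2\le48\,\omega,\qquad\|w_i\|_{(k)}^2\le4E^2+3\,\omega.
\]

Let $\mathcal G\colon U^*\to U_k$ be the solution operator of the form $a_k$, whose norm is at most $1$. Put
\[
y_i:=\mathcal G(\ell_{J_i}-\ell_{J_0}+r_{J_i}-r_{J_0}).
\]
By \eqref{avg} we have $\|y_i\|_{(k)}\le C\omega^{1/2}$. Moreover
\[
\max_i|y_i|\le\int_I|\mathcal G\dot\ell|\d t+2\Big(\sum_i|\mathcal Gr_{J_i}|^q\Big)^{1/q}\quad\text{on }\Gamma,
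\]
and the right-hand side has $L^q$-norm at most $C\omega^{1/2}$.

Again by \eqref{avg}, the remainders satisfy
\[
a_k(w_i-y_i,\phi)=\int_\Gamma\big(k(w_i)_T-F_{J_i}+F_{J_0}\big)\cdot\phi\qquad\text{for all }\phi\in U_k.
\]
The normal part of the force on the right is bounded by $2\Lambda\delta$. Outside $\Sigma$ its tangential part is bounded by $2(\bar g+\Lambda\delta)\le6\Lambda\delta$. On $\Sigma$ the tangential part is bounded by $\bar g+3\bar g=h_1\sqrt k$. Thus all the functions $w_i-y_i$ satisfy \eqref{maxhyp}, with $C(E+\omega^{1/2})$ in place of $E$. Proposition~\ref{prop:max} and \eqref{reduce} give \eqref{claim}.

By \eqref{holder} we can fix $\rho$ so small that the last term of \eqref{claim} is at most $\frac12\|\delta\|_q$ whenever $\|\delta\|_q\le1$. Hence
\[
\|\delta\|_q\le1\quad\Longrightarrow\quad\|\delta\|_q\le2C_\rho(E+\omega^{1/2}).
\]
Choose $c_0$ with $2C_\rho c_0\le\frac12$, and apply this implication to the intervals $[t_1,t]\subset I$. On them $\|\delta\|_q$ is a continuous function of $t$ which vanishes at $t_1$, so it never reaches $1$. The assertion follows, using \eqref{holder} once more.
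\end{proof}

\subsection{Oscillations in the energy norm}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Let $\omega:=\omega([t_1,t_2])$. By \eqref{apriori}, any interval splits into a bounded number of intervals whose $\omega$-measure is below a given constant. We may thus assume that $\omega>0$ is small. In view of Proposition~\ref{prop:delta}, it is enough to show that the oscillation of $u$ in $U$ is at most $C\omega^{1/2}$. By \eqref{short} we may also assume that $J:=[t_1,t_1+1]\subset[t_1,t_2]$.

\emph{Step 1: an approximate equilibrium.} Choose $\bar t\in J$ with $|\dot u(\bar t)|_H^2\le C\omega$, and let $\bar u:=u(\bar t)$ and $\bar g:=g(\bar u)$. In \eqref{avg} we replace $u_J$, $\ell_J$ and the average of $p(u)$ by their values at $\bar t$. We also project the average of $\zeta$, pointwise on $\Gamma$, onto the ball of radius $\bar g$. By \eqref{short} and \ref{H2}, each of these changes is $O(\omega^{1/2})$ in $U^*$. We thus find $\bar\zeta\in K(\bar u)$ with
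\begin{equation}\label{approxeq}
\|D\EE(\bar t,\bar u)+\bar\zeta\|_*\le C\omega^{1/2}.
\end{equation}
For $t\in[\bar t,t_2]$ the energy identity \eqref{enid} can be written as
\begin{multline}\label{enrel}
\tfrac12|\dot u(t)|_H^2+\EE(\bar t,u(t))-\EE(\bar t,\bar u)+\mu([\bar t,t])\\
=\tfrac12|\dot u(\bar t)|_H^2+\int_{\bar t}^t\scal{\dot\ell(r)}{u(t)-u(r)}\d r.
\end{multline}
Its right-hand side is at most $C\omega$. By \eqref{convex}, \eqref{approxeq} and Young's inequality, the increment $w:=u(t)-\bar u$ satisfies
\begin{equation}\label{wbound}
\|w\|^2\le C\omega+4\int_\Gamma\bar g\,|w_T|.
\end{equation}

\emph{Step 2: choice of a scale.} Let $P\ge2$ be an integer, to be fixed below. For $i=1,\dots,P$ set
\[
E_i:=P^{2i}\omega^{1/2},\qquad Z_i:=\{E_i/P<\bar g\le PE_i\}.
\]
The sets $Z_i$ are disjoint, so $|Z_i|\le|\Gamma|/P$ for some $i$. We claim that, for this $i$, the norm $\|u(t)-\bar u\|$ stays below $E:=E_i$ on $[\bar t,t_2]$.

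Suppose not, and let $t$ be the first time at which $\|w\|=E$. Let $\delta$, $\Lambda$ and $\Sigma$ refer to the interval $[\bar t,t]$. If $\omega$ is so small that $2P^{2P}\omega^{1/2}\le c_0$, Proposition~\ref{prop:delta} gives $\|\Lambda\delta\|_{q'}\le CE$. By Chebyshev's inequality, the set
\[
Z:=Z_i\cup\{2\Lambda\delta>PE\}
\]
has measure at most $C/P$. Every point of $\Gamma\setminus\Sigma$ either satisfies $\bar g\le E/P$ or belongs to $Z$. Hence, by \eqref{slip} and \eqref{trace},
\begin{align*}
\int_\Gamma\bar g\,|w_T|&\le2\omega+\frac EP\|w\|_1+2\|\Lambda\delta\|_{q'}\|w\|_{L^q(Z)}\\
&\le2\omega+C(P^{-1}+P^{-\alpha})E^2.
\end{align*}
Since $\omega\le P^{-4}E^2$, inequality \eqref{wbound} becomes
\[
E^2\le C(P^{-4}+P^{-1}+P^{-\alpha})E^2,
\]
with $C$ independent of $P$. We fix $P$ so large that this is false, which proves the claim.

Therefore $\|u(t)-\bar u\|\le P^{2P}\omega^{1/2}$ on $[\bar t,t_2]$. The interval $[t_1,\bar t]$ is covered by \eqref{short}.
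\end{proof}

\section{The slow-loading limit}\label{sec:limit}

This section contains the proofs of Corollary~\ref{cor:long} and Theorem~\ref{thm:main}. We write $u_j$, $\mu_j$, $\omega_j$ for $u^{\eps_j}$, $\mu^{\eps_j}$, $\omega^{\eps_j}$.

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
Let the sequence $\eps_j$ be bounded, and let $(u_0^{\eps_j},\eps_ju_1^{\eps_j})$ converge in $U\times H$. Then the states $Y_j:=(u_j,\eps_j\dot u_j)$ take values in a fixed compact subset of $U\times H$. Moreover, there is a modulus of continuity $\varpi$, independent of $j$, such that
\[
\|Y_j(t_2)-Y_j(t_1)\|_{U\times H}\le\varpi\big(\omega_j([t_1,t_2])\big)\qquad\text{for all }t_1\le t_2.
\]
\end{lemma}

\begin{proof}
We work in the fast time $\theta=t/\eps_j$, in which the equation is \eqref{eq1} with load $\ell(\eps_j\theta)$. Primes denote derivatives in $\theta$. The function $z:=u_j+\V^{-1}\M u_j'$ solves
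\[
z'+\V^{-1}\A z=\V^{-1}\big(\ell-F+\A\V^{-1}\M u_j'\big).
\]
By \eqref{apriori}, $F$ is bounded in $L^{q'}(\Gamma)$ and $u_j'$ is bounded in $H$. The range of $\ell$ is precompact. Hence the right-hand side takes values in a fixed compact subset of $U$.

The operator $\V^{-1}\A$ is bounded, and it is self-adjoint and coercive for the scalar product given by $\V$. Its semigroup is therefore norm continuous and decays exponentially. By Duhamel's formula, $z$ stays in a compact subset of $U$, and so does $u_j$.

By \eqref{apriori}, every fast-time interval of length $1$ contains an instant at which $\|u_j'\|\le C$. The states at these instants, together with the initial states, form a precompact set in $U\times H$. The restrictions of the loads to intervals of length $2$, translated to $[0,2]$, form a precompact set in $C([0,2];U^*)$. By \eqref{stab}, the corresponding pieces of trajectory are precompact in $C([0,2];U\times H)$. This proves the first assertion. It also gives a common modulus of continuity $\varpi_0$ for the velocities $u_j'$, as functions of $\theta$ with values in $H$.

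For the second assertion, the displacement is controlled by Theorem~\ref{thm:est}. As for the velocity, let $\omega:=\omega_j([t_1,t_2])$ and $\eta\in(0,1)$. If the interval has fast-time length at most $\eta$, then $u_j'$ varies on it by at most $\varpi_0(\eta)$. Otherwise each of its points is within distance $\eta$ of a point where $|u_j'|_H^2\le C\omega/\eta$. In both cases the oscillation of $u_j'$ is at most $2\varpi_0(\eta)+C(\omega/\eta)^{1/2}$. For small $\omega$ we take $\eta=\omega^{1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:long}]
The measure $\omega^\eps$ is finite. Lemma~\ref{lem:compact}, applied to a constant sequence, shows that the state converges in $U\times H$ as $t\to+\infty$. By \eqref{stab}, the solution issuing from the limit state with load $\ell(+\infty)$ is constant. The limit is therefore an equilibrium with zero velocity.
\end{proof}

From now on we assume the hypotheses of Theorem~\ref{thm:main}. Let $\sft_j$ be the inverse of the function $\sfs_j(t):=t+\omega_j([0,t])$, and set
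\[
(\sfu_j,\sfv_j):=Y_j\circ\sft_j,\qquad\sfm_j(s):=\mu_j([0,\sft_j(s)]).
\]
The functions $\sft_j$, $\sfm_j$ and $\ell\circ\sft_j$ are $1$-Lipschitz, and $\sft_j(s)\ge s-C$. By Lemma~\ref{lem:compact} and the Arzel\`a--Ascoli theorem, along a subsequence
\[
(\sft_j,\sfm_j,\sfu_j,\sfv_j)\to(\sft,\sfm,\sfu,\sfv)\quad\text{in }\R\times\R\times U\times H,\text{ locally uniformly in }s.
\]
The function $\sft$ is onto, and $(\sfu(0),\sfv(0))=(u_0,0)$. Passing to the limit in the definition of $\sfs_j$ and in \eqref{enid}, we get
\begin{gather}
s=\sft(s)+\sfm(s)+\int_0^{\sft(s)}\|\dot\ell\|_*\d t,\label{normal}\\
\Big[\tfrac12|\sfv|_H^2+\EE(\sft,\sfu)+\sfm\Big]_{s_1}^{s_2}=-\int_{s_1}^{s_2}\scal{(\ell\circ\sft)'}{\sfu}\d s.\label{enlim}
\end{gather}

\begin{lemma}\label{lem:lsc}
The curve $\sfu$ has finite frictional dissipation. For all $s\ge0$ and $h>0$,
\begin{gather}
\|\sfu(s+h)-\sfu(s)\|+\Big\|\max_{r\in[s,s+h]}|\sfu(r)-\sfu(s)|\Big\|_q\le Ch^{1/2},\label{holderlim}\\
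\DD(\sfu;[s,s+h])\le\sfm(s+h)-\sfm(s).\label{lsc}
\end{gather}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:est}, each $\sfu_j$ satisfies \eqref{holderlim}. Divide $[0,S]$ into $n$ equal intervals $I_i=[s_{i-1},s_i]$. Then
\[
\Big\|\max_i\max_{r\in I_i}|\sfu_j(r)-\sfu_j(s_{i-1})|\Big\|_q^q\le Cn\,(S/n)^{q/2}.
\]
Since $q>2$, the right-hand side tends to $0$ as $n\to\infty$, uniformly in $j$. The traces converge at the nodes, so $(\sfu_j)$ is a Cauchy sequence in $L^q(\Gamma;C([0,S];\R^d))$. Thus it converges to $\sfu$ in this space, and \eqref{holderlim} follows.

Each lower sum \eqref{lowersum} for $\sfu_j$ on $[s,s+h]$ is at most $\sfm_j(s+h)-\sfm_j(s)$. By Fatou's lemma the corresponding bound holds for $\sfu$. Refining the partition gives \eqref{lsc}.
\end{proof}

\subsection{Inertial transitions}
Let $G$ be the set of those $s$ for which either $\sfv(s)\ne0$, or $\sfu(s)$ is not an equilibrium at time $\sft(s)$. This set is open and does not contain $0$. Property (i) of Definition~\ref{def:sol} holds by construction.

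\begin{prop}\label{prop:trans}
Property {\rm(ii)} of Definition~\ref{def:sol} holds. Moreover, $c(v_I)=\sfm(s_+)-\sfm(s_-)$ for each component $I=(s_-,s_+)$ of $G$.
\end{prop}

\begin{proof}
Fix $s_0\in G$, and set $t_j:=\sft_j(s_0)$ and $v_j(\theta):=u_j(t_j+\eps_j\theta)$. We first observe that $t_j/\eps_j\to+\infty$. Otherwise $\sft(s_0)=0$, and comparison with the constant solution $u_0$ through \eqref{stab} would give $(\sfu(s_0),\sfv(s_0))=(u_0,0)$. This contradicts $s_0\in G$.

By Lemma~\ref{lem:compact}, along a subsequence the states $(v_j,v_j')(-n)$ converge for every integer $n$. By \eqref{stab}, the functions $v_j$ then converge in $H^1_{\rm loc}(\R;U)\cap C^1_{\rm loc}(\R;H)$ to a solution $v$ of \eqref{frozen} with $t=\sft(s_0)$. The dissipations converge as well. Hence
\[
\sfs_j(t_j+\eps_j\theta)\to S(\theta):=s_0+\int_0^\theta\big(\scal{\V v'}{v'}+\RR(v,v')\big),
\]
and consequently
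\[
(v,v')=(\sfu,\sfv)\circ S,\qquad\sft\circ S\equiv\sft(s_0).
\]

By \eqref{apriori}, the function $S$ has finite limits $s_\pm$ at $\pm\infty$. Thus $(v,v')$ converges to $(\sfu(s_\pm),\sfv(s_\pm))$ at $\pm\infty$. As in the proof of Corollary~\ref{cor:long}, these limits are equilibria with zero velocity. So $s_\pm\notin G$ and $s_-<s_0<s_+$.

If $S(\theta)\notin G$ for some $\theta$, then $v$ is constant after $\theta$ by uniqueness, and $S(\theta)=s_+$. Therefore $(s_-,s_+)$ is the component of $G$ which contains $s_0$, and $v$ is the required transition. Its cost is $s_+-s_-$, which equals $\sfm(s_+)-\sfm(s_-)$ by \eqref{normal}.
\end{proof}

\subsection{Coulomb's law and the energy balance}
It remains to show that, outside $G$, all the dissipation is due to friction. The usual chain rule is not available, since $\sfu$ is only known to be H\"older continuous. We use the pointwise estimate \eqref{holderlim} instead.

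\begin{prop}\label{prop:coulomb}
Relation \eqref{coulomb} holds for every $s\notin G$, and so does the energy balance \eqref{EBpar}.
\end{prop}

\begin{proof}
Fix $s\notin G$, let $\zeta$ and $w^h$ be as in \eqref{coulomb}, and write $\bar g:=g(\sfu(s))$. We rearrange \eqref{enlim} as we did in \eqref{enrel}. Using $\sfv(s)=0$, \eqref{convex} and \eqref{holderlim}, we obtain
\begin{equation}\label{up1}
\sfm(s+h)-\sfm(s)\le\int_\Gamma\zeta\cdot w^h_T+Ch^{3/2}\le\int_\Gamma\bar g\,|w^h_T|+Ch^{3/2}.
\end{equation}

Define $\delta_h$ and $\Lambda_h$ as in Section~\ref{sec:osc}, for the curve $\sfu$ on $[s,s+h]$. Then $\|\Lambda_h\delta_h\|_{q'}\le Ch^{1/2}$ for $h\le1$, and $\Lambda_h\delta_h\to0$ a.e.\ as $h\searrow0$. For a fixed $P>1$, the measure of
\[
Z_h:=\{0<\bar g\le P\Lambda_h\delta_h\}
\]
therefore tends to $0$. Outside $Z_h$ we have $\bar g\le\frac P{P-1}\min_{[s,s+h]}g(\sfu)$. By \eqref{trace} and \eqref{holderlim},
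\[
\int_\Gamma\bar g\,|w^h_T|\le\frac P{P-1}\,\DD(\sfu;[s,s+h])+CP\,|Z_h|^\alpha h.
\]
Since $\DD(\sfu;[s,s+h])\le h$ and $P$ is arbitrary, we infer that
\[
\int_\Gamma\bar g\,|w^h_T|\le\DD(\sfu;[s,s+h])+o(h).
\]
Together with \eqref{up1} and \eqref{lsc}, this proves \eqref{coulomb}. It also shows that the density of the measure $\DD(\sfu;\cdot)$ equals $\sfm'$ a.e.\ outside $G$.

By Proposition~\ref{prop:trans}, for $s_1\le s_2$ outside $G$ we then have
\begin{equation}\label{split}
\sfm(s_2)-\sfm(s_1)=\DD(\sfu;[s_1,s_2]\setminus G)+\sum_{I\subset[s_1,s_2]}c(v_I).
\end{equation}
As $\sfv(s_1)=\sfv(s_2)=0$, inserting this into \eqref{enlim} gives \eqref{EBpar}.
\end{proof}

\subsection{The convergence result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have shown that $(\sft,\sfu)$ is a parametrized IBV solution and that (III) holds. Write $\sft^{-1}(t)=[s^-(t),s^+(t)]$, and let $J$ be the countable set of times at which $s^-(t)<s^+(t)$. Since $\sft$ is locally constant in $G$, the points $s^\pm(t)$ do not belong to $G$.

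For $t\notin J$ we have $\sfs_j(t)\to s^+(t)$, and hence $Y_j(t)\to(\sfu(s^+(t)),0)$. Along a further subsequence, $\sfs_j(t)$ converges to a point of $\sft^{-1}(t)$ for each $t\in J$ as well. This defines the pointwise limit $u$, and by monotonicity $u^\pm(t)=\sfu(s^\pm(t))$. In particular $u^\pm(t)$ are equilibria. The bound on the quadratic variation follows from \eqref{mainest} and \eqref{apriori}.

By \eqref{enlim}, \eqref{split}, \eqref{normal} and \eqref{holderlim},
\[
\EE(t,u^-(t))-\EE(t,u^+(t))=c_t=s^+(t)-s^-(t)\ge c\|u^+(t)-u^-(t)\|^2.
\]
Thus $u^+(t)\ne u^-(t)$ for every $t\in J$, so that $J=J_u$. This completes the proof of (I).

For a.e.\ $x$, the function $u(\cdot,x)$ is a monotone reparametrization of $\sfu(\cdot,x)$, and $\sft$ is injective outside $\sft^{-1}(J)$. The double integral in \eqref{EB} therefore equals $\DD(\sfu;\sft^{-1}([t_1,t_2]\setminus J))$. Since $G\subset\sft^{-1}(J)$, identity \eqref{EB} is \eqref{EBpar} with $s_1=s^-(t_1)$ and $s_2=s^+(t_2)$. This proves (II).

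Finally, suppose that $u$ is absolutely continuous on an interval. Differentiating \eqref{EB} there, we find
\[
\scal{-D\EE(t,u(t))}{\dot u(t)}=\RR(u(t),\dot u(t))\quad\text{for a.e.\ }t.
\]
Since $-D\EE(t,u(t))\in K(u(t))$, this means that $-D\EE(t,u(t))\in\partial_v\RR(u(t),\dot u(t))$, which is (IV).
\end{proof}

\end{document}
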